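# Inverse ray tracing through N moving extended bodies, with a proved error of a few nanoarcseconds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the inverse ray tracing problem in the field of $N$ uniformly moving bodies with arbitrary stationary mass and spin multipoles. The ray is built from one Kepler hyperbola and one elementary correction per body, matched near the closest approach. We prove that repeating this construction reduces the error geometrically, down to a floor that does not grow with the distances. The solution therefore accounts for the enhanced terms at all orders in $G$, including those that couple different bodies. For the Sun, the planets and the Moon, and an observer within 1.05 au of the Sun, seven steps give the direction of a star to better than 4 nanoarcseconds. This holds for every ray that avoids the spheres enclosing the bodies. The bound refers to a metric that is exact in the velocities at first order in $G$ and contains the second-order Schwarzschild field of each body. Any further field enters the error through one explicit integral, without enhancement.

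## 1. Introduction

The missions proposed to follow Gaia aim at sub-microarcsecond astrometry. They call for a model of light propagation accurate to about 10 nanoarcseconds (nas) [1]. The central task of such a model is to follow a measured line of sight back to the source.

Crosta, Vecchiato, de Felice and Lattanzi [2] gave an analytical solution of this problem within the RAMOD framework. It covers monopoles and quadrupoles in uniform motion, to first order in $G$ and in the velocities. Other first-order solutions include arbitrary motion and all multipoles [3–7]. The most recent one, for a body at rest, discards only those first-order terms whose sum is below 10 nas [1].

At this accuracy the main difficulty lies beyond first order. The higher orders contain *enhanced* terms, multiplied by powers of the ratio of a distance to an impact parameter. At order $G^2$ they reach 16 µas for the monopole of Jupiter [8] and 0.95 µas for its quadrupole [9]. For a single body, order $G^2$ has been solved for a moving monopole [10] and for a static monopole and quadrupole [9]. For a single spherical body at rest the enhanced terms have been summed [11, 12], and they disappear when the true impact parameter is used [13].

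With several bodies, each one also displaces the ray at the others. A ray observed at $90^\circ$ from the Sun has left its tangent at the observer by 12 km at the distance of Jupiter. This changes a grazing deflection by about 3 µas. A ray grazing the Sun has left that tangent by $4\times10^7$ m at the distance of Neptune, which is more than the radius of the planet. Two-body terms have been studied at order $G^2$ [14, 15]. We know of no solution for several bodies that comes with a bound on the sum of all the omitted orders.

Here we give such a solution. Its ingredients have precedents. Superposed conics are used for spacecraft trajectories [16]. Evaluating each deflection on the displaced ray is the principle of multi-plane lensing [17] and of [13]. Moving lenses were obtained by Lorentz transformation in [18], and multipoles by differentiating the Shapiro logarithm in [3]. What is new is the resulting $N$-body solution and the proof of its accuracy.

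Section 2 fixes the notation and section 3 gives the ray equations. Section 4 defines the construction, and section 5 evaluates it in closed form. Section 6 proves the error bound. Section 7 applies it to the Solar System, and section 8 concludes.

## 2. Notations

- $G=c=1$, $\eta=\mathrm{diag}(-1,1,1,1)$, and $1\ \mathrm{nas}=4.848\times10^{-15}$ rad.
- Bold letters are three-vectors, a prime means $d/d\lambda$, and $p^\sharp=(-p_0,\mathbf p)$.
- Body $a$ has mass $m_a$ and lies in a sphere of radius $R_a$. Its four-velocity $u_a=\gamma_a(1,\mathbf v_a)$ is constant, with $v_a\le2\times10^{-4}$.
- $P_aY=\mathbf Y+(\gamma_a-1)(\hat{\mathbf v}_a\cdot\mathbf Y)\hat{\mathbf v}_a-\gamma_a\mathbf v_aY^0$ is the spatial part of a vector $Y$ in the rest frame of $a$.
- $\mathbf r_a=P_a(X-Z_a)$, where $Z_a$ is an event on the world line of $a$. Also $\mathbf k_a=P_ap^\sharp$ and $E_a=u_a^\mu p_\mu$.
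- Vectors and covectors are measured by $|Y|=|\mathbf Y|+|Y^0|/100$ and $|p|=|\mathbf p|+100|p_0|$. Thus $|p^\sharp|\le|p|$ and $|P_aY|\le\gamma_a|Y|$.
- The index $a$ is dropped when only one body is involved.

## 3. The ray equations

### 3.1. The N-body field

Light rays are the solutions with $H=0$ of Hamilton's equations for $H=\frac12\Omega g^{\mu\nu}p_\mu p_\nu$, where $\Omega>0$ is arbitrary. We write

$$H=\tfrac12\eta^{\mu\nu}p_\mu p_\nu+\sum_a(K_a+W_a)+q,\tag{1}$$

$$K=-\frac{2mE^2}{r},\qquad W=-2E\sum_{l\ge1}\big(EU_l+2\mathbf U_l\cdot\mathbf k\big)-\frac{m^2}{2r^2}\Big[7E^2+\frac{(\mathbf k\cdot\mathbf r)^2}{r^2}\Big].\tag{2}$$

Here $U_l=\mathcal D_l(1/r)$ and $\mathbf U_l=\boldsymbol{\mathcal S}_l(1/r)$ are the mass and spin multipole potentials. The operators $\mathcal D_l$ and $\boldsymbol{\mathcal S}_l$ are homogeneous differential operators of order $l$ with constant coefficients. The sum is finite but may have any length.

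The terms of (2) arise as follows. In harmonic coordinates the linearized field of a stationary body is $h_{00}=2U$, $h_{ij}=2U\delta_{ij}$, $h_{0i}=-4U_i$, where $U=m/r+\sum U_l$ and $\mathbf U=\sum\mathbf U_l$ [19]. Boosting these fields, adding them and taking $\Omega=1+2\sum_aU_a$ gives the terms linear in $G$. For the Schwarzschild metric in harmonic coordinates, $\Omega=(1+m/r)^2$ gives

$$2H=k^2-\frac{(1+m/r)^3}{1-m/r}E^2-\frac{m^2(\mathbf k\cdot\mathbf r)^2}{r^4},$$

whose expansion yields the $m^2$ term. The smooth function $q$ collects everything else, so (1) places no restriction on the metric. The terms $\partial_{[i}h_{j]0}$ of the moving bodies, which are dropped in [2], are retained here.

We call the $2N$ functions $K_a,W_a$ the *pieces* $h_\alpha$. Put $f_\alpha=-\partial h_\alpha/\partial X$ and $w_\alpha=\partial h_\alpha/\partial p$, and define $f_q,w_q$ likewise. Then

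$$X'=p^\sharp+\sum_\alpha w_\alpha+w_q,\qquad p'=\sum_\alpha f_\alpha+f_q.\tag{3}$$

The ray starts at the event of observation $X_o$ and runs into the past, for $0\le\lambda\le\Lambda$. For a star we take $\Lambda=\infty$. An observer with four-velocity $u_o$ measures the unit direction of propagation $\bar\ell$ in its rest space. This fixes $p_{o\mu}\propto-g_{\mu\nu}(u_o^\nu+\bar\ell^\nu)$ exactly. We normalize $|\mathbf p_o|=1$ and assume $|p_{o0}-1|\le10^{-4}$.

The exact solution is denoted by $z_e=(X_e,p_e)$. It is *unocculted* if $r_a\ge R_a$ along it for all $a$. The size of the remaining field along $z_e$ is

$$Q=\int_0^\Lambda|f_q|\,d\lambda+\sup_\lambda|w_q|.\tag{4}$$

### 3.2. The size of the pieces

Let $C_l$ be a constant such that, for $j=0,1,2$ and every unit vector $\mathbf e$,

$$\|\nabla^jU_l\|+2\|\nabla^j(\mathbf e\cdot\mathbf U_l)\|\le C_l\,\frac{(l+j)!}{l!\,r^{l+j+1}}.\tag{5}$$

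A zonal harmonic has $C_l=m|J_l|R^l$, and a spin $S$ has $C_1=S$ (Appendix A). Define

$$\mu=1.12\Big[\sum_l\frac{(l+1)(l+2)C_l}{(0.95R)^l}+\frac{12m^2}{0.95R}\Big].\tag{6}$$

To the piece $K$ we assign the constants $(A,B)=(2.25m,\,0.05m)$, and to $W$ the constants $(A,B)=(\mu,\mu)$. Let $\mathcal P$ be the ball $|p-p_o|\le2\times10^{-4}$.

**Lemma 1.** *If $p\in\mathcal P$, $\rho>0$ and $r\ge\max(0.97\rho,\,0.95R)$, each piece satisfies*

$$|f|\le\frac A{\rho^2},\quad|w|\le\frac B\rho,\quad|\partial_Xf|\le\frac{2A}{\rho^3},\quad|\partial_pf|,\,|\partial_Xw|\le\frac B{\rho^2},\quad|\partial_pw|\le\frac{B^2}{A\rho}.\tag{7}$$

The proof is in Appendix A. From now on we assume

$$\sum_a\frac{2.25m_a+\mu_a}{R_a}\le10^{-5},\qquad Q\le10^{-5}.\tag{8}$$

For the bodies considered in section 7 the sum is $4.9\times10^{-6}$.

## 4. Light propagation and matched trajectories

We first show that an unocculted ray is almost straight.

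**Lemma 2.** *Along an unocculted ray, both $|p_e-p_o|$ and $|X_e'-p_o^\sharp|$ are at most*

$$b_0=\sum_\alpha\frac{\pi A_\alpha+B_\alpha}{R_\alpha}+Q\le5.2\times10^{-5}.\tag{9}$$

*Moreover, for each body there is $\lambda_a^\circ\in[0,\Lambda]$ such that*

$$r_a\ge0.999\rho_a^\circ,\qquad\rho_a^\circ=[R_a^2+(\lambda-\lambda_a^\circ)^2]^{1/2}.\tag{10}$$

*Proof.* Suppose both quantities are at most $10^{-4}$ on an initial interval. At $\lambda=0$ this follows from (7) with $\rho=R$.

Let $\lambda_a^\circ$ minimize $r_a$ on that interval, so that $(\lambda-\lambda_a^\circ)(\mathbf r_a\cdot\mathbf r_a')|_{\lambda_a^\circ}\ge0$. The vector $\mathbf r_a'$ has length at least $0.9996$ and varies by at most $2.1\times10^{-4}$. This gives (10).

Lemma 1 then gives $\int|f_\alpha|\le\pi A_\alpha/R_\alpha$ and $|w_\alpha|\le B_\alpha/R_\alpha$, and (3) gives the bound (9). This is strictly below $10^{-4}$, so by continuity the interval extends to $[0,\Lambda]$. ∎

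Let $z=(X,p)$ be a continuous trial trajectory starting at $X_o$. We measure its error by

$$\|z-z_e\|=\sup_{\lambda>0}\,\max\Big(|p-p_e|,\ \frac{|X-X_e|}{\lambda}\Big).$$

For each body choose a *matching point* $\lambda_a\in[0,\Lambda]$. An asterisk denotes values on $z$ at that point. Put

$$d_a=r_{a*},\qquad\tau=\lambda-\lambda_a,\qquad\rho_a=(d_a^2+\tau^2)^{1/2}.$$

We require

$$\tau\,\mathbf r_{a*}\cdot\mathbf k_{a*}\ge-10^{-3}d_a|\tau|\quad\text{for all }\lambda\in[0,\Lambda].\tag{11}$$

One may take $\lambda_a=0$ if $\mathbf r_a\cdot\mathbf k_a\ge0$ there. Otherwise one may take the first zero of $\mathbf r_a\cdot\mathbf k_a$, or $\Lambda$ if there is none. The zero is needed only to within about $10^{-3}d_a$.

If $\|z-z_e\|\le10^{-4}$, Lemma 2 gives $\mathbf r_{a*}\cdot\mathbf k_{a*}\ge0.998\lambda_a-1.001r_a(X_o)$ and $d_a\le r_a(X_o)+1.001\lambda_a$. Hence the zero exists when $\Lambda=\infty$, and (11) at $\lambda=0$ implies

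$$\lambda_a\le1.01\,r_a(X_o).\tag{12}$$

Each piece now receives a reference curve $y_\alpha$ passing through $z(\lambda_a)$:

- for $K_a$, the solution of Hamilton's equations for $\frac12\eta^{\mu\nu}p_\mu p_\nu+K_a$;
- for $W_a$, the straight line $(X_*+\tau p_*^\sharp,\,p_*)$.

The improved trajectory $z^+=(X^+,p^+)$ is

$$p^+=p_o+\sum_\alpha\delta p_\alpha,\qquad X^+=X_o+\lambda p_o^\sharp+\sum_\alpha\delta X_\alpha,\tag{13}$$

$$\delta p_\alpha=\int_0^\lambda f_\alpha(y_\alpha)\,d\sigma,\qquad\delta X_\alpha=\int_0^\lambda\big[\delta p_\alpha^\sharp+w_\alpha(y_\alpha)\big]\,d\sigma.\tag{14}$$

## 5. Light deflection by each body

### 5.1. The monopole

For the piece $K$, (14) is simply

$$\delta p=p_y(\lambda)-p_y(0),\qquad\delta X=X_y(\lambda)-X_y(0)-\lambda p_y(0)^\sharp.\tag{15}$$

In the rest frame of the body, with time coordinate $t$, the energy $E$ is constant along $y$ and

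$$\mathbf r'=\mathbf k,\qquad\mathbf k'=-\Gamma\mathbf r/r^3,\qquad t'=-E-4mE/r,\qquad\Gamma=2mE^2.$$

This is Kepler's problem. Put $\omega^2=k_*^2-2\Gamma/d$, $s_*=\mathbf r_*\cdot\mathbf k_*$ and $d\psi=d\lambda/r$, and let

$$G_1=\frac{\sinh\omega\psi}{\omega},\qquad G_2=\frac{\cosh\omega\psi-1}{\omega^2},\qquad G_3=\frac{\sinh\omega\psi-\omega\psi}{\omega^3}.$$

The standard solution in universal variables [20] is

$$\begin{aligned}\tau&=d\,G_1+s_*G_2+\Gamma G_3,& r&=d\cosh\omega\psi+s_*G_1+\Gamma G_2,\\ \mathbf r&=\Big(1-\frac{\Gamma G_2}{d}\Big)\mathbf r_*+(\tau-\Gamma G_3)\mathbf k_*,&\mathbf k&=-\frac{\Gamma G_1}{r\,d}\mathbf r_*+\Big(1-\frac{\Gamma G_2}{r}\Big)\mathbf k_*,\end{aligned}\tag{16}$$

with $t=t_*-E\tau-4mE\psi$. The first equation is Kepler's equation and is monotone in $\psi$. At the star the result is algebraic:

$$\mathbf k(\infty)=\mathbf k_*-\frac{\Gamma}{\omega d+s_*+\Gamma/\omega}\Big(\frac{\mathbf r_*}{d}+\frac{\mathbf k_*}{\omega}\Big).\tag{17}$$

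A Lorentz transformation returns these quantities to the barycentric frame.

### 5.2. Multipoles, spin and the post-linear term

Let $\mathcal W(X_0,p)=\int_0^\lambda W(X_0+\sigma p^\sharp,p)\,d\sigma$. Differentiating under the integral sign gives

$$\delta p=-\frac{\partial\mathcal W}{\partial X_0},\qquad\delta X=\lambda\,\delta p^\sharp+\frac{\partial\mathcal W}{\partial p},\tag{18}$$

evaluated at $p=p_*$ and $X_0=X_*-\lambda_ap_*^\sharp$.

Put $\mathbf r_0=\mathbf r(X_0)$ and $\mathbf r_1=\mathbf r_0+\lambda\mathbf k$, and let $\vartheta$ be the angle between them. The two integrals needed are

$$\mathcal L=\int_0^\lambda\frac{d\sigma}{r}=\frac1k\ln\frac{r_0+r_1+k\lambda}{r_0+r_1-k\lambda},\qquad\Theta=\int_0^\lambda\frac{d\sigma}{r^2}=\frac{\vartheta}{|\mathbf r_0\times\mathbf k|}.$$

For a radial ray $\Theta$ is understood as a limit. Using $(\mathbf k\cdot\mathbf r/r^2)'=k^2/r^2-2(\mathbf k\cdot\mathbf r)^2/r^4$, we obtain

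$$\mathcal W=-2E\sum_l\big(E\mathcal D_l+2\mathbf k\cdot\boldsymbol{\mathcal S}_l\big)\mathcal L-\frac{m^2}{4}\Big[(14E^2+k^2)\Theta-\frac{\mathbf k\cdot\mathbf r_1}{r_1^2}+\frac{\mathbf k\cdot\mathbf r_0}{r_0^2}\Big].\tag{19}$$

The operators act on $\mathbf r_0$ at fixed $\mathbf k$ and $\lambda$. Every term of (13) is thus elementary, up to Kepler's equation.

### 5.3. Recovery of known results

Consider one body at rest, with both ends of the ray at infinity and impact parameter $b$. The hyperbola gives the deflection $4m/b+O(m^3)$. The $m^2$ part of (19) tends to $-15\pi m^2/4b$ and adds $15\pi m^2/4b^2$, as in [21].

For the quadrupole, $\mathcal D_2=-\frac12mJ_2R^2(\mathbf s\cdot\nabla)^2$, where $\mathbf s$ is the axis of the body. Equation (19) gives a deflection of modulus $4mJ_2R^2[1-(\mathbf s\cdot\mathbf k)^2]/b^3$, as in [22].

For a mass moving along the direction of propagation, the first-order deflection is multiplied by $E=\gamma(1-v)$, as in [4].

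## 6. The photon trajectory and its error

Put $M_a=m_a+1.2\mu_a$ and $D_{ab}=[(d_a+d_b)^2+(\lambda_a-\lambda_b)^2]^{1/2}$, and define

$$\kappa=4.01\sum_a(2.3m_a+2\mu_a)\frac{\lambda_a+2d_a}{d_a^2},\tag{20}$$

$$\mathcal E=\sum_a\frac{(35m_a+12\mu_a)\mu_a}{d_a^2}+34\sum_{a<b}\frac{M_aM_b}{D_{ab}}\big(d_a^{-1/2}+d_b^{-1/2}\big)^2.\tag{21}$$

**Theorem 1.** *Assume (8) and let $z_e$ be unocculted. Suppose that $\|z-z_e\|\le\delta\le10^{-4}$, and that the matching points satisfy (11) and $\delta\lambda_a\le d_a/50$. Then*

$$\sup_\lambda|p^+-p_e|\le\kappa\delta+\mathcal E+1.001Q,\qquad\|z^+-z_e\|\le\kappa\delta+2\mathcal E+1.001Q.\tag{22}$$

The enhancement factor $\lambda_a/d_a$ occurs only in $\kappa$, where it multiplies the previous error. It does not occur in the floor $\mathcal E$ or in the coefficient of $Q$.

*Proof.*

**Step 1: the curves stay in a convex tube.** Since $z_e$ is unocculted, $d_a\ge R_a-\gamma_a\delta\lambda_a$, and so $d_a\ge0.98R_a$. By Lemma 2, $|p_*-p_o|\le1.52\times10^{-4}$.

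By (11) and $k_*^2\ge0.999$, the tangent line satisfies $|\mathbf r_*+\tau\mathbf k_*|\ge0.998\rho_a$. At each $\lambda$ consider the convex set

$$|X-X_*-\tau p_*^\sharp|\le\rho_a/40,\qquad p\in\mathcal P.\tag{23}$$

In this set $r_a\ge0.97\rho_a\ge0.95R_a$, so Lemma 1 applies with $\rho=\rho_a$.

The exact ray lies in (23) for every $a$, because

$$|X_e-X_*-\tau p_*^\sharp|\le\delta\lambda_a+(2b_0+\delta)|\tau|\le0.021\rho_a.$$

As long as the hyperbola lies in (23), (7) gives $|p_y-p_*|\le2\times10^{-5}$ and $|X_y-X_*-\tau p_*^\sharp|\le2\times10^{-5}|\tau|$. By continuity from $\lambda_a$, it never leaves the set.

**Step 2: one piece.** Fix a piece $\alpha$ of body $a$ and drop the indices on $A,B,d,\rho$. Write

$$y_\alpha-z_e=(\xi,\zeta),\qquad\Delta f=f_\alpha(y_\alpha)-f_\alpha(z_e),\qquad\Delta w=w_\alpha(y_\alpha)-w_\alpha(z_e).$$

Set $I=\int_0^\Lambda|\Delta f|\,d\lambda$ and $J=\sup|\Delta w|$. Both are finite by (7). By convexity of (23),

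$$|\Delta f|\le\frac{2A|\xi|}{\rho^3}+\frac{B|\zeta|}{\rho^2},\qquad|\Delta w|\le\frac BA\Big(\frac{A|\xi|}{\rho^2}+\frac{B|\zeta|}{\rho}\Big).\tag{24}$$

Subtracting the equations of motion gives

$$\zeta'=\chi\Delta f-{\sum_\beta}'f_\beta(z_e)-f_q,\qquad\xi'=\zeta^\sharp+\chi\Delta w-{\sum_\beta}'w_\beta(z_e)-w_q.$$

For a hyperbola, $\chi=1$ and the primed sum omits $\beta=\alpha$. For a line, $\chi=0$ and the sum includes all pieces. By step 1 the two sums are bounded by

$$F={\sum_\beta}'\frac{A_\beta}{\rho_\beta^2},\qquad V={\sum_\beta}'\frac{B_\beta}{\rho_\beta}.$$

At $\lambda_a$ we have $|\zeta|\le\delta$ and $|\xi|\le\delta\lambda_a$. Put $c=\delta+Q+I+J$ and integrate over the interval $[\lambda_a,\lambda]$ between the two points, in either order. This gives

$$|\zeta|\le\bar\zeta:=c+\int_{[\lambda_a,\lambda]}F\,d\sigma,\qquad|\xi|\le\bar\xi:=\delta\lambda_a+c|\tau|+\int_{[\lambda_a,\lambda]}\big(|\lambda-\sigma|F+V\big)\,d\sigma.\tag{25}$$

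These majorants are defined for all real $\tau$ and increase with $|\tau|$ on each side. Define

$$T_\alpha=\int_{-\infty}^\infty\Big(\frac{2A\bar\xi}{\rho^3}+\frac{B\bar\zeta}{\rho^2}\Big)d\tau.$$

For $s\ge0$ and $\rho_s=(d^2+s^2)^{1/2}$, direct integration gives

$$\int_s^\infty\frac{(\tau-s)\,d\tau}{\rho^3}=\frac1{\rho_s+s},\qquad\int_s^\infty\frac{d\tau}{\rho^3}=\frac1{\rho_s(\rho_s+s)},\qquad\frac1{\rho_s}\le\int_s^\infty\frac{d\tau}{\rho^2}\le\frac\pi{2\rho_s}.\tag{26}$$

The first inequality of (24) gives $I\le T_\alpha$. By monotonicity and (26), $A\bar\xi/\rho^2+B\bar\zeta/\rho$ at any point is at most the part of $T_\alpha$ beyond that point. Hence $J\le(B/A)T_\alpha$. Since $B\le A$, we have $c\le\delta+Q+2T_\alpha$.

Now insert (25) into $T_\alpha$, exchange the order of integration and use (26). We find

$$T_\alpha\le\frac{4A\lambda_a}{d^2}\delta+\frac{4A+\pi B}{d}\,c+N_\alpha,\qquad N_\alpha=\int_{-\infty}^\infty\Big[\Big(2A+\frac\pi2B\Big)\frac F\rho+\frac{2AV}{\rho^2}\Big]d\sigma.$$

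By (8), $(4A+\pi B)/d<7.3\times10^{-5}$. The term containing $T_\alpha$ on the right can therefore be absorbed:

$$T_\alpha\le1.001\Big[\frac{4A\lambda_a}{d^2}\delta+\frac{7.2A}{d}(\delta+Q)+N_\alpha\Big].\tag{27}$$

**Step 3: summation.** The terms of $\sum N_\alpha$ that involve a single body are multiples of $\int\rho^{-3}=2/d^2$. The ordered pairs $(K,W)$, $(W,K)$ and $(W,W)$ have coefficients at most $9.08m\mu$, $8.14m\mu$ and $5.58\mu^2$. The pair $(K,K)$ is absent, because the hyperbola solves that part exactly.

For $a\ne b$, the total coefficient of $\int\rho_a^{-1}\rho_b^{-2}$ is

$$(2.25m_b+\mu_b)\Big[2(2.25m_a+\mu_a)+\Big(2+\frac\pi2\Big)(0.05m_a+\mu_a)\Big]\le10.53M_aM_b.$$

The triangle inequality in the plane gives $\rho_a+\rho_b\ge D_{ab}$. With Minkowski's inequality,

$$\int\Big(\frac1{\rho_a\rho_b^2}+\frac1{\rho_a^2\rho_b}\Big)d\sigma\le\frac1{D_{ab}}\int\Big(\frac1{\rho_a}+\frac1{\rho_b}\Big)^2d\sigma\le\frac\pi{D_{ab}}\big(d_a^{-1/2}+d_b^{-1/2}\big)^2.$$

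Thus $1.001\sum N_\alpha\le\mathcal E$. Finally, subtracting the integrated form of (3) from (13) gives

$$\sup|p^+-p_e|\le\sum_\alpha T_\alpha+Q,\qquad\|z^+-z_e\|\le\sum_\alpha\Big(1+\frac{B_\alpha}{A_\alpha}\Big)T_\alpha+Q.$$

Inserting (27), with $\sum(A_\alpha+B_\alpha)=2.3m_a+2\mu_a$ for each body, proves (22). ∎

## 7. The Solar System

### 7.1. Accuracy over the whole sky

Table 1 lists the data. The values of $\mu/m$ follow from (6). We use $J_2\le2.3\times10^{-7}$ and $S\le0.22m^2$ for the Sun. For Jupiter we use $J_2=0.0147$ and $J_4=-5.9\times10^{-4}$, and for Saturn $J_2=0.0163$ and $J_4=-9.4\times10^{-4}$. The entries leave room for their spins and for the zonal harmonics up to $J_{10}$. For the other bodies the entry allows $J_2$ up to $3.6\times10^{-3}$ with the same kind of margin.

The length $L_a$ bounds $1.01\,r_a(X_o)$ for an observer within 1.05 au of the Sun. The length $s_a$ is a lower bound for the distance of the body from the Sun while the ray crosses the system. We also take any two bodies other than the Sun to be at least $3\times10^{10}$ m apart, except the Earth and the Moon, for which we use $3\times10^8$ m.

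**Table 1.** Data, with lengths in metres, and upper bounds for the terms of (20) and (21). The last two columns are the one-body term and the pair term with the Sun, in units of $10^{-17}$.

| Body | $m$ | $R$ | $\mu/m$ | $L$ | $s$ | $10^3\kappa_a$ | One-body | Pair |
|---|---|---|---|---|---|---|---|---|
| Sun | 1477 | $6.95\times10^8$ | $3.8\times10^{-5}$ | $1.6\times10^{11}$ | – | 4.8 | 626 | – |
| Jupiter | 1.41 | $7.14\times10^7$ | 0.25 | $9.9\times10^{11}$ | $7.3\times10^{11}$ | 3.3 | 386 | 450 |
| Saturn | 0.423 | $6.02\times10^7$ | 0.30 | $1.7\times10^{12}$ | $1.3\times10^{12}$ | 2.5 | 60 | 91 |
| Uranus | 0.0645 | $2.55\times10^7$ | 0.06 | $3.2\times10^{12}$ | $2.7\times10^{12}$ | 3.3 | 1.5 | 11 |
| Neptune | 0.0761 | $2.47\times10^7$ | 0.06 | $4.8\times10^{12}$ | $4.4\times10^{12}$ | 6.1 | 2.2 | 8 |
| Earth | $4.44\times10^{-3}$ | $6.37\times10^6$ | 0.06 | $3.2\times10^{11}$ | $1.4\times10^{11}$ | 0.36 | 0.2 | 48 |
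| Venus | $3.62\times10^{-3}$ | $6.05\times10^6$ | 0.06 | $2.7\times10^{11}$ | $1.0\times10^{11}$ | 0.28 | 0.1 | 57 |
| Mars | $4.77\times10^{-4}$ | $3.39\times10^6$ | 0.06 | $4.2\times10^{11}$ | $2.0\times10^{11}$ | 0.18 | 0.1 | 7 |
| Mercury | $2.46\times10^{-4}$ | $2.43\times10^6$ | 0.06 | $2.3\times10^{11}$ | $4.5\times10^{10}$ | 0.10 | 0.1 | 20 |
| Moon | $5.46\times10^{-5}$ | $1.73\times10^6$ | 0.06 | $3.2\times10^{11}$ | $1.4\times10^{11}$ | 0.06 | 0.1 | 2 |

Start from the straight line $z_0=(X_o+\lambda p_o^\sharp,\,p_o)$. Apply (13) once with the Sun alone, once with the Sun, Jupiter and Saturn, and five times with all the bodies. Call the results $z_1,\dots,z_7$.

**Theorem 2.** *With the data above and $Q\le10^{-9}$, every unocculted ray satisfies, for all $\lambda$,*

$$\angle(\mathbf p_7,\mathbf p_e)<4\ \mathrm{nas}+1.03Q,\qquad|\mathbf X_7-\mathbf X_e|\le\lambda\,(8\ \mathrm{nas}+1.03Q).\tag{28}$$

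The first bound, as $\lambda\to\infty$, is the error in the direction of a star. The second locates a source at any finite distance.

*Proof.* By (12), $\lambda_a\le L_a$. If $\delta L_a\le0.019R_a$, then $d_a\ge0.98R_a$ and $\delta\lambda_a\le d_a/50$, so Theorem 1 applies.

At the event $X_e(\lambda_a)$, the separation of bodies $a$ and $b$ is at most

$$r_a+r_b\le1.021(d_a+d_b)+1.001|\lambda_a-\lambda_b|\le1.43D_{ab}.$$

We may therefore evaluate (20) and (21) with $\lambda_a=L_a$, $d_a=0.98R_a$, and $D_{ab}$ equal to the least separation divided by 1.43. This gives the last three columns of table 1. The pairs without the Sun add less than $2\times10^{-16}$. Hence

$$\kappa\le0.021,\qquad\mathcal E\le1.8\times10^{-14}.$$

A body left out of a step is counted as part of $q$. By the proof of Lemma 2, it increases $Q$ by at most $(7.12m+4.15\mu)/R$. These increments total less than $2.8\times10^{-7}$ in the first step and $5.3\times10^{-8}$ in the second.

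Let $\delta_j$ be the resulting bound on $\|z_j-z_e\|$. Equations (9) and (22) give

$$\delta_0=1.55\times10^{-5},\qquad\delta_1=3.6\times10^{-7},\qquad\delta_2=5.8\times10^{-8}.$$

The largest ratios $L_a/R_a$ in the first three steps are at most $231$, $2.9\times10^4$ and $2\times10^5$. The condition $\delta L_a\le0.019R_a$ thus holds in each of them, and it persists because $\delta_j$ decreases.

For $j\ge2$ we have $\delta_{j+1}\le0.021\delta_j+3.6\times10^{-14}+1.001Q$. Therefore $\delta_6\le4.9\times10^{-14}+1.03Q$. One more application of (22) gives

$$|p_7-p_e|\le1.91\times10^{-14}+1.025Q,\qquad\|z_7-z_e\|\le3.71\times10^{-14}+1.025Q.$$

Since $|\mathbf p_e|\ge1-b_0$, (28) follows. ∎

### 7.2. From the star to its image

Data reduction also uses the opposite map, from a catalogue direction to the line of sight.

**Theorem 3.** *Take $q=0$ and the data of table 1. If two unocculted rays from $X_o$ have directions at infinity that differ by $\theta\le10^{-5}$, their initial spatial momenta make an angle of at most $1.08\,\theta$. In particular, a star has at most one unocculted image.*

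*Proof.* Rescale the second ray so that the two values of $|\mathbf p(\infty)|$ agree. Both momenta are $\eta$-null at infinity, so $|\Delta p(\infty)|\le1.0001\theta$. By Lemma 2, both momenta stay in $\mathcal P$. Both rays satisfy (10), with $0.998$ in place of $0.999$, and with $\lambda_a^\circ\le L_a$. Let $\delta$ be their distance in the norm $\|\cdot\|$.

Join the two positions $\mathbf r,\tilde{\mathbf r}$ by the semicircle that has them as a diameter and bulges away from the body. Its length is $\frac\pi2|\mathbf r-\tilde{\mathbf r}|$, and it stays at radius at least $\min(r,\tilde r)$. Applying Lemma 1 along it, with $\rho=\min(\rho^\circ,\tilde\rho^\circ)$, gives

$$|\Delta f|\le\Big(\frac{\pi A\lambda}{\rho^3}+\frac B{\rho^2}\Big)\delta,\qquad|\Delta w|\le\Big(\frac{\pi B\lambda}{2\rho^2}+\frac B\rho\Big)\delta.$$

Since $\rho^{-n}\le(\rho^\circ)^{-n}+(\tilde\rho^\circ)^{-n}$, it follows that

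$$\int|\Delta f|\,d\lambda+\sup|\Delta w|\le4\pi(A+B)\frac{L+R}{R^2}\,\delta.$$

The sum over all pieces is less than $0.07\delta$. Integrating $\Delta p$ from infinity and $\Delta X$ from zero gives $\delta\le|\Delta p(\infty)|+0.07\delta$, which proves the claim. ∎

Suppose that a star has an unocculted image, and that $z_7$ for an unocculted trial line of sight misses the star by $\theta\le10^{-6}$. Theorems 2 and 3 show that the trial direction is within $1.08(\theta+4\ \mathrm{nas})$ of the image.

### 7.3. The remaining field

The theorems bound the error of propagation in a given metric. For $q=0$ they contain no uncontrolled term. For the real Solar System we can only estimate $Q$, and the following orders of magnitude are not proved bounds.

- Two-body terms of order $G^2$ in the metric [15] give about $10\pi(m_J/R_J)(m_\odot/s_J)\sim10^{-15}$.
- Terms of order $m^2J_2$ give $10^{-16}$ to $10^{-15}$, and the solar $m^3$ term gives about $2\times10^{-16}$.
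- Let each world line be tangent to the ephemeris at the encounter. The accelerations then enter through the product of mass and acceleration, about $4\times10^{-21}$, times a logarithm and the weight 100 in the norm.

These contributions suggest a value of $Q$ below 1 nas. Satellites and asteroids must be added as further bodies or counted in $q$. Errors in the masses and ephemerides are a separate matter.

## 8. Conclusions

Equations (13)–(19) solve the inverse ray tracing problem for $N$ uniformly moving bodies with arbitrary stationary multipoles. They extend the solution of [2] to all orders in the velocities and to all multipoles. They also include the second-order field of each mass and the enhanced terms of every order in $G$.

The error is bounded by Theorem 1. For the ten bodies of table 1, the error in the direction of a star is below 4 nas on the whole unocculted sky, even for a ray that grazes several bodies. This meets the 10 nas requirement of [1] for the nonlinear $N$-body problem in the metric (1) with $q=0$. A rigorous bound on $Q$ for the actual Solar System remains open, and rays that enter the sphere enclosing an oblate body are not covered.

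## Appendix A. Proof of Lemma 1

The norm of a symmetric multilinear form on Euclidean space is attained on the diagonal [23]. The generating functions of the Legendre and Chebyshev polynomials therefore give, for $n\ge1$,

$$\|\nabla^nr^{-1}\|\le\frac{n!}{r^{n+1}},\qquad\|\nabla^nr^{-2}\|\le\frac{(n+1)!}{r^{n+2}},\qquad\|\nabla^n\ln r\|\le\frac{(n-1)!}{r^n}.\tag{A1}$$

A zonal term is $\pm mJ_lR^l(\mathbf s\cdot\nabla)^lr^{-1}/l!$. For a spin, $2\mathbf e\cdot\mathbf U_1=-(\mathbf e\times\mathbf S)\cdot\nabla r^{-1}$. These give the values of $C_l$ quoted after (5).

For a piece $h(\mathbf r,E,\mathbf k)$ we have

$$f=-P^{T}\nabla h,\qquad w=u\,\partial_Eh+(P^{T}\partial_{\mathbf k}h)^\sharp.$$

The norms of section 2 give, for any three-vector $\mathbf c$,

$$|P^T\mathbf c|\le1.02\gamma|\mathbf c|,\qquad|(P^T\mathbf c)^\sharp|\le1.001|\mathbf c|,\qquad|u|\le0.0103,$$

$$|\Delta\mathbf r|\le\gamma|\Delta X|,\qquad|\Delta\mathbf k|\le\gamma|\Delta p|,\qquad|\Delta E|\le\gamma|\Delta p|/100.$$

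On $\mathcal P$, both $E$ and $k$ are within $5\times10^{-4}$ of 1.

We split $W$ into its multipole terms and its $m^2$ term, and write the latter as

$$-\frac{m^2}4\big[(14E^2+k^2)r^{-2}-(\mathbf k\cdot\nabla)^2\ln r\big].$$

By (A1), the gradient and Hessian of this term are at most $8m^2/r^3$ and $24m^2/r^4$, times $\max(E^2,k^2)$.

Now differentiate each term, use $r\ge0.95R$ on the factors $C_l/r^l$ and $m^2/r$, and use $r\ge0.97\rho$ on the rest. With $c_l=C_l/(0.95R)^l$ and $\bar c=m^2/(0.95R)$, the upper bounds are as follows.

| Quantity | $K$ | Multipole $l$ | $m^2$ term |
|---|---|---|---|
| $\rho^2\lvert f\rvert$ | $2.18m$ | $2.2(l+1)c_l$ | $8.7\bar c$ |
| $\frac12\rho^3\lvert\partial_Xf\rvert$ | $2.24m$ | $1.12(l+1)(l+2)c_l$ | $13.44\bar c$ |
| $\rho\lvert w\rvert$, $\rho^2\lvert\partial_pf\rvert$, $\rho^2\lvert\partial_Xw\rvert$ | $0.044m$ | $2.2(l+1)c_l$ | $3\bar c$ |
| $\rho\lvert\partial_pw\rvert$ | $4.3\times10^{-4}m$ | $0.1c_l$ | $3\bar c$ |

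The column for $K$ gives (7) with $A=2.25m$ and $B=0.05m$. In the other two columns the second row is the largest, since $l\ge1$, and its sum over all terms is $\mu$. This gives (7) for $W$ with $A=B=\mu$. ∎
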